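# Probabilistic one-counter automata via root separation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brázdil, Kiefer and Kučera proved that expected termination times and probabilities of ω-regular properties of probabilistic one-counter automata can be approximated in polynomial time. We give a short proof of their theorem, including the test for infinite expectations. Their martingale estimates and case analysis are replaced by one observation: the relevant eigenvalues are roots, or ratios of roots, of a single integer polynomial of polynomial size. Each of them therefore equals 1 or is at distance at least $2^{-\mathrm{poly}}$ from 1. A short supplement strengthens their explicit divergence gap theorem.

## 1. The theorem and its background

A *probabilistic one-counter automaton* (pOC) has a set $Q$ of $n$ states and configurations $p(k)$, where $p\in Q$ and $k\ge0$ is the counter value, or *level*. It is given by five nonnegative rational $n\times n$ matrices.

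- At positive levels, $D,S,U$ give the probabilities of transitions that change the level by $-1,0,+1$. The matrix $A=D+S+U$ is stochastic.
- At level 0, $S_0,U_0$ give the probabilities for the changes $0,+1$. The matrix $S_0+U_0$ is stochastic.

No irreducibility is assumed. Let $h\ge 2$ be a common denominator of all entries, of polynomial bit length. Throughout, "poly" denotes a fixed polynomial in the input size.

Let $T$ be the first time at level 0. For a run from $p(1)$, define:

- $G_{pq}$, the probability that $T<\infty$ and the state at time $T$ is $q$;
- $E(p{\downarrow}q)$, the expectation of $T$ conditioned on that event, when $G_{pq}>0$;
- $[p{\uparrow}]$, the probability that $T=\infty$;
- $[p,r]$, the probability of visiting state $r$ strictly before time $T$.

**Theorem 1** (Brázdil, Kiefer, Kučera [1]). *The following can be done in time polynomial in the input size and $\log(1/\varepsilon)$.*

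*(a) Given a pOC and states $p,q$ with $G_{pq}>0$, decide whether $E(p{\downarrow}q)$ is finite. If it is, approximate it with absolute, and hence relative, error at most $\varepsilon$.*

*(b) Given a pOC, a state $p$ and a deterministic Rabin automaton, approximate with relative error at most $\varepsilon$ the probability that the run from $p(0)$ is accepted. The letter read at a configuration depends on its state and on whether its level is zero.*

Like [1], we start from the known results on computing $G$. We use no other result about pOC.

**Fact.** *Every positive entry of $G$ is at least $h^{-n^3}$ [2]. The matrix $G$ can be approximated with absolute error $\varepsilon$ in time polynomial in the input size and $\log(1/\varepsilon)$. This holds in the unit-cost rational arithmetic model [2] and in the Turing model [3].*

The Fact gives no bound on expected times, and it does not distinguish $[p{\uparrow}]=0$ from a tiny positive value. These are the two difficulties in Theorem 1.

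Our algorithms are ordinary polynomial-time algorithms that request polynomially many bits of $G$. With [2] alone they give the original unit-cost theorem, and with [3] they give it in the Turing model.

### Previous work

The proof in [1] constructs a martingale for each bottom strongly connected component of $A$ and bounds its increments. It treats expected times by cases: transient target state, nonzero average drift, and zero average drift. The tools include Azuma's inequality, optional stopping, periodicity and pumping arguments for reachability sets, and results on one-counter Markov decision processes. Further martingale estimates give a "divergence gap theorem", and two condition-number analyses complete the proof.

The journal version of [1] also rests on the martingale. The Turing-model version of (b) in [3] builds on [1]. I know of no earlier proof that avoids this analysis.

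Two later works are related. Winkler and Katoen [4] connect expected runtimes of probabilistic pushdown automata with a spectral radius, and certify finiteness using upper approximations of termination probabilities. We also approximate from above. Boreale, Collodi and Pompa Di Gregorio [5] study runtime distributions of pOC through a kernel polynomial. Their method needs algebraic side conditions and is complete for one-state programs.

### What is new

The contribution is the proof. A single eigenvalue gap (Lemma 4) resolves both difficulties. A single perturbation inequality (Lemma 1) then yields both the approximations and the finiteness test. The proof of Theorem 1 uses no drift, martingale or concentration inequality, and the treatment of expected times has no case distinction. In particular, we neither need nor reprove the structural criterion for infinite expectation in [1].

Several ingredients are classical. The matrices $N,R$ and the factorization (3) come from the theory of quasi-birth-death processes [6, 7]. Lemma 3 is a crude form of Mahler's root separation bound [8]. Observing a run at its visits to level 0 follows [1]. We prove what we need of each.

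Section 6, which Theorem 1 does not use, improves the explicit divergence gap of [1] from cubic to linear in the drift.

## 2. Summing the powers of a nonnegative matrix

We compute in $[0,\infty]$, with $0\cdot\infty=0$. Matrix inequalities are entrywise.

Call an input-dependent quantity $x\in[0,\infty]$ *approximable* if, given $\varepsilon\in(0,1]$, one can compute $y\in\mathbb Q\cup\{\infty\}$ with
$$x\le y\le(1+\varepsilon)x$$
in time polynomial in the input size and $\log(1/\varepsilon)$. This includes deciding whether $x=0$ and whether $x=\infty$. A matrix is approximable if its entries are. Three properties are immediate.

- Approximability is preserved by sums of polynomially many terms, by products of two factors, and by division by a finite positive approximable quantity.
- A finite positive approximable quantity lies between $2^{-\mathrm{poly}}$ and $2^{\mathrm{poly}}$, because the output for $\varepsilon=1$ has polynomial length. It can therefore also be approximated with absolute error $\varepsilon$.
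- A quantity that can be approximated with absolute error $\varepsilon$ in polynomial time, and is either 0 or at least $2^{-\mathrm{poly}}$, is approximable. In particular, $G$ is approximable.

For a nonnegative real $m\times m$ matrix $K$, with $m\le\mathrm{poly}$, put
$$K^*=\sum_{j\ge0}K^j,\qquad \tau(K)=\text{the sum of the finite diagonal entries of }K^*.$$
Thus $K^*_{ij}$ is the total weight of the walks from $i$ to $j$ in the graph of positive entries of $K$.

Let $F_{il}$ be the total weight of the walks from $i$ to $l$ that meet $l$ only at their end. Cutting walks at their first visit to $l$ gives
$$K^*_{il}=F_{il}K^*_{ll},\qquad F_{il}K^*_{lj}\le K^*_{ij}.\tag{1}$$
If $K$ is substochastic, then $F_{il}\le1$.

**Lemma 1.** *If $K$ is approximable and $\tau(K)\le B$, where $B=2^{\mathrm{poly}}\ge1$, then $K^*$ is approximable.*

*Proof.* Fix $i,j$, and let $J$ be the set of indices lying on walks from $i$ to $j$. If $K^*_{ij}$ is finite, then so is $K^*_{ab}$ for all $a,b\in J$, since walks from $a$ to $b$ extend to walks from $i$ to $j$ by a fixed prefix and suffix. In that case (1) gives
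$$(K^*K^*)_{ij}=\sum_{l\in J}K^*_{il}K^*_{lj}\le\sum_{l\in J}K^*_{ll}K^*_{ij}\le BK^*_{ij}.$$
The resulting bound is trivial when $K^*_{ij}=\infty$. Hence $K^*K^*\le BK^*$.

Since $(K^*)^{k+1}=\sum_\ell\binom{\ell+k}{k}K^\ell$, for $\eta=\varepsilon/(2B)$ we get
$$((1+\eta)K)^*=\sum_{k,\ell}\binom{\ell}{k}\eta^kK^\ell\le\sum_k\eta^k(K^*)^{k+1}\le\sum_k(\eta B)^kK^*\le(1+\varepsilon)K^*.$$
So it suffices to compute a rational matrix $L$ with $K\le L\le(1+\eta)K$ and output $L^*$.

The entry $L^*_{ij}$ can be computed exactly by Gaussian elimination. It is 0 if $J$ is empty. Otherwise let $L_J$ be the restriction of $L$ to $J$. If $L^*_{ij}$ is finite, then as above $L_J^*$ is finite, so it is a nonnegative inverse of $I-L_J$. Conversely, a nonnegative inverse $X$ satisfies $X=I+L_JX$, so it dominates all partial sums of $L_J^*$. Thus $L^*_{ij}=((I-L_J)^{-1})_{ij}$ if this inverse exists and is nonnegative, and $L^*_{ij}=\infty$ otherwise. ∎

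We bound $\tau$ in two ways.

**Lemma 2.**

*(a) If every eigenvalue $\theta\ne1$ of $K$ satisfies $|1-\theta|\ge\delta>0$, then $\tau(K)\le m/\delta$.*

*(b) Let $K$ and a vector $a\ge0$ be approximable, with $K\mathbf 1+a\le\mathbf 1$. Suppose every index has a walk, possibly of length 0, to an index where $a$ is positive. Then $K^*$ is finite and approximable.*

*Proof.* (a) Suppose $K^*_{ll}<\infty$, and let $C$ be the strongly connected component of $l$. The $C\times C$ block of $K^*$ is finite and equals $(I-K_C)^{-1}$. Its trace is $\sum_\theta 1/(1-\theta)$, summed over the eigenvalues of $K_C$. These differ from 1, and they are eigenvalues of $K$ because $K$ is block triangular with respect to its components. So the trace is at most $|C|/\delta$. Now sum over these components.

(b) View $K$ as a Markov chain that is killed at $i$ with probability $1-(K\mathbf 1)_i\ge a_i$. The positive entries of $K$ and $a$ are at least some $\gamma=2^{-\mathrm{poly}}$. From any index, the chain is killed within $m$ steps with probability at least $\gamma^m$. The row sums of $K^*$ are the expected lifetimes, so they are at most $m\gamma^{-m}$. Apply Lemma 1. ∎

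## 3. The eigenvalue gap

**Lemma 3.** *Let $f$ be a nonzero integer polynomial of degree at most $m$ whose coefficients have absolute values summing to at most $H$. Then distinct complex roots of $f$ are at distance at least $(2H)^{-m^2}$.*

*Proof.* Let $z_1,\dots,z_k$ be the distinct roots, with $k\ge2$. Cauchy's bound gives $|z_i|\le H$. By Gauss's lemma, the primitive squarefree part $c\prod_i(x-z_i)$ of $f$ is an integer polynomial with $|c|\le H$. Its discriminant is a nonzero integer, so
$$|c|^{k-1}\prod_{i<j}|z_i-z_j|\ge1.$$
The left side has at most $m^2$ factors, each at most $2H$. Hence each factor is at least $(2H)^{-m^2}$. ∎

Call a state *dead* if its row of $G$ is zero. A path that terminates takes no step from a dead state before time $T$. In this section and the next, we therefore count only paths with no such step. Let $\bar S,\bar U$ be $S,U$ with the dead rows set to zero. The dead rows of $D$ are already zero. Put
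$$W=\bar S+\bar UG,\qquad N=W^*,\qquad R=N\bar U.$$

Among paths that stay at positive levels, $W$ sums the first returns from level 1 to level 1, and $N$ sums all paths from level 1 to level 1. Separating the last step of a terminating path gives
$$G=ND,\qquad\text{and hence}\qquad G=D+WG.\tag{2}$$

By (2), every state that is not dead has a $W$-walk to a state with a nonzero row of $D$. So Lemma 2(b) applies to $W$, with $a=D\mathbf 1+\mathbf 1_{\rm dead}$. **Thus $N$ and $R$ are finite and approximable, and $N=(I-W)^{-1}$.**

Set
$$H=2(2h)^n,\qquad \delta=\tfrac12(2H)^{-(2n+1)^2}=h^{-O(n^3)}.$$

**Lemma 4.** *Let $\lambda$ be an eigenvalue of $G$, and let $\mu$ be either 1 or an eigenvalue of $R$. Then $\lambda\mu=1$ or $|1-\lambda\mu|\ge\delta$.*

*Proof.* Expanding and using (2) gives
$$xI-D-x\bar S-x^2\bar U=(I-W-x\bar U)(xI-G)=(I-W)(I-xR)(xI-G).\tag{3}$$
Consider
$$f(x)=(x-1)\det\big(h(xI-D-x\bar S-x^2\bar U)\big).$$
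This is an integer polynomial of degree at most $2n+1$. In each row of the matrix, the absolute values of all coefficients sum to at most $2h$. So those of $f$ sum to at most $H$.

Since $I-W$ is invertible, (3) shows that $f$ is a nonzero constant times $(x-1)\det(I-xR)\det(xI-G)$. Hence $f\ne0$, the number $\lambda$ is a root of $f$, and so is $1/\mu$ when $\mu\ne0$.

If $|\mu|\le\frac12$, then $|1-\lambda\mu|\ge\frac12$, because $G$ is substochastic and so $|\lambda|\le1$. Otherwise $|1-\lambda\mu|=|\mu|\,|1/\mu-\lambda|$, which is 0 or at least $\delta$ by Lemma 3. ∎

The eigenvalues of the Kronecker product $R\otimes G^{\mathsf T}$ are the products of an eigenvalue of $R$ and an eigenvalue of $G$. Lemmas 2(a) and 4 therefore give
$$\boxed{\ \tau(R\otimes G^{\mathsf T})\le n^2/\delta,\qquad \tau(G)\le n/\delta.\ }\tag{4}$$
The first bound will give Theorem 1(a), and the second Theorem 1(b).

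## 4. Expected termination time: proof of Theorem 1(a)

Let $M_{pq}$ be the sum of length times probability over all paths from $p(1)$ to $q(0)$ that meet level 0 only at their end. Then $E(p{\downarrow}q)=M_{pq}/G_{pq}$.

The length of such a path is the number of its positions at positive levels. So $M$ is the total weight of these paths with one such position marked. Suppose the mark is at level $k+1$.

- Cut the part before the mark at its last visits to levels $1,\dots,k$. These parts have total weight $(N\bar U)^kN=R^kN$.
- Cut the part after the mark at its first visits to levels $k,\dots,0$. These parts have total weight $G^{k+1}$.

Therefore
$$M=\sum_{k\ge0}R^k\,(NG)\,G^k.$$
Regard $n\times n$ matrices as vectors indexed by $Q\times Q$. The map $X\mapsto RXG$ then has matrix $R\otimes G^{\mathsf T}$, and so
$$M=(R\otimes G^{\mathsf T})^*\,(NG).$$
All terms are nonnegative, so this identity also holds for infinite entries.

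By (4) and Lemma 1, $M$ is approximable, and hence so is $M_{pq}/G_{pq}$. As noted in Section 2, this decides finiteness and gives any prescribed absolute error. ∎

## 5. Rabin properties: proof of Theorem 1(b)

Take the product of the pOC with the deterministic Rabin automaton. This is a pOC of polynomial size, to which all notation now refers. Acceptance becomes a Rabin condition on the set of states visited infinitely often. It is unaffected by removing a finite prefix of the run.

The numbers $[p,r]$ are themselves termination probabilities. To see this, replace the positive-level transitions of $r$ by a move, at the same level, to a new state that only decrements the counter. Then $[p,r]$ is the probability of terminating in the new state. By the Fact, we can test whether $[p,r]>0$, and in that case $[p,r]\ge h^{-(n+1)^3}$.

### Runs that never reach level 0

Let $e_p$ be the probability that the run from $p(1)$ has $T=\infty$ and is accepted.

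**Lemma 5.** *Each $e_p$ is either 0 or at least $h^{-(n+1)^3}\delta/(2n)$. The vector $e$ is approximable.*

*Proof.* Cut a run from $q(k)$ at the first visit to its lowest level $k-j$. This gives
$$\Pr\nolimits_{q(k)}(T=\infty\text{ and accepted})=\sum_{j=0}^{k-1}(G^je)_q.\tag{5}$$
Letting $k\to\infty$ shows that $G^*e\le\mathbf 1$. So $G^*_{rr}$ is finite whenever $e_r>0$.

Suppose $e_p>0$. Every event of positive probability has conditional probability at least $\frac12$ given some finite initial path, as one sees by approximating the event by a finite disjoint union of cylinders. So (5) is at least $\frac12$ for some $q(k)$ reachable from $p(1)$ through positive levels.

Let $V$ be the set of states $r$ with $e_r>0$ and $(G^j)_{qr}>0$ for some $j<k$. Every $r\in V$ has $[p,r]>0$. By (1) and (4),
$$\frac12\le\sum_{r\in V}G^*_{qr}e_r\le\sum_{r\in V}G^*_{rr}e_r\le\frac n\delta\,\max_{r\in V}e_r.$$
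By (5), an accepted nonterminating run has probability at least $e_r$ from every $r(k')$ with $k'\ge1$. Hence $e_p\ge[p,r]\,e_r$, and the lower bound follows.

Let $u_p$ be the probability that the finite Markov chain $A$, started at $p$, satisfies the Rabin condition. This is the probability of reaching a bottom strongly connected component that satisfies the condition, so it is rational and computable in polynomial time. Until time $T$, the state of the pOC evolves according to $A$. Splitting on whether $T$ is finite gives
$$u=e+Gu.$$
So $e=u-Gu$ can be approximated with absolute error $\varepsilon$. Together with the lower bound, this makes $e$ approximable. ∎

The lemma also applies to the condition that accepts every run. Thus the vector $d=([p{\uparrow}])_{p\in Q}$ is approximable, and its positive entries are at least $h^{-O(n^3)}$.

### All runs

Successive visits to level 0 form a substochastic chain with matrix
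$$Z=S_0+U_0G,\qquad\text{where}\qquad \mathbf 1-Z\mathbf 1=U_0d.$$
Call $q$ *recurrent* if $q(0)$ is a recurrent configuration. Equivalently, $q$ lies in a bottom strongly connected component $C$ of $Z$ on which $U_0d$ vanishes. Since $Z$ and $d$ are approximable, this is decidable in polynomial time.

From a recurrent $q(0)$, almost every run visits every reachable configuration infinitely often. So the set of states it visits infinitely often is
$$C\ \cup\ \{r:\ (U_0)_{cs}>0\text{ and }[s,r]>0\text{ for some }c\in C,\ s\in Q\}.$$
We can compute this set. For recurrent $q$, put $b_q=1$ if the set satisfies the Rabin condition, and $b_q=0$ otherwise. For nonrecurrent $q$, put $b_q=(U_0e)_q$. Let $Y$ be $Z$ with the recurrent rows set to zero.

Almost every run from $p(0)$ is of exactly one of two kinds.

- It visits a recurrent configuration at level 0, the first one being $q(0)$.
- It visits none, and has a last visit to level 0, at a nonrecurrent $q(0)$.

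In either case, the accepted runs with a given $q$ have probability $Y^*_{pq}b_q$. The acceptance probability is therefore
$$(Y^*b)_p.$$

Every state has a $Z$-walk to a bottom component of $Z$. So it has a $Y$-walk to a recurrent state or to a state where $U_0d$ is positive. Lemma 2(b) thus applies to $Y$, with $a=\mathbf 1_{\rm recurrent}+U_0d$. Hence $Y^*$ is approximable, and so is $Y^*b$. This completes the proof of Theorem 1. ∎

## 6. Supplement: the divergence gap in terms of the drift

Lemma 5 is the gap that the algorithm needs. The divergence gap theorem of [1] is stated in other parameters. We now prove that form too, with a better bound.

Let $C$ be a bottom strongly connected component of $A$, with stationary distribution $\alpha$. Let $\sigma$ be the restriction of $(U-D)\mathbf 1$ to $C$. As in [1], the *trend* (average drift) of $C$ is $t=\alpha\sigma$, and a *potential* is a solution $v$ of
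$$\sigma+A_Cv=v+t\mathbf 1.$$
A solution exists because $\alpha$ spans the left kernel of $I-A_C$ and $\alpha(\sigma-t\mathbf 1)=0$. It is unique up to an additive constant. Write $|v|=\max v-\min v$.

**Theorem 2.** *If $[p{\uparrow}]>0$, there is a state $q$ with $[p,q]>0$ for which one of the following holds.*

1. *$[q{\uparrow}]=1$, and $[p{\uparrow}]\ge[p,q]$.*
2. *$q$ lies in a bottom component of $A$ with $t>0$ and $v_q=\max v$, and*
$$[p{\uparrow}]\ge[p,q]\cdot\frac{t}{2(1+|v|)^2}.$$

In [1] the last factor is the smaller quantity $t^3/\big(12(2|v|+4)^3\big)$. Linear dependence on $t$ is optimal: the one-state walk with $U=(1+t)/2$ and $D=(1-t)/2$ has $[p{\uparrow}]=2t/(1+t)$. The proof applies the classical Lundberg argument from ruin theory to the potential of [1].

*Proof.* As in Lemma 5, $[p{\uparrow}]\ge[p,q][q{\uparrow}]$ for every $q$. Assume that case 1 fails, so no $q$ with $[p,q]>0$ is dead.

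Until time $T$ the state follows $A$. So there is a bottom component $C$ such that, with positive probability, the run from $p(1)$ never terminates and visits all of $C$. Then $[p,q]>0$ for all $q\in C$. Hence no state of $C$ is dead, and level 0 is reachable from every configuration with state in $C$.

For a run starting with its state in $C$, let $X_i$ be the level plus the potential of the state, both taken at time $\min(i,T)$. Before time $T$, each increment $\Delta$ of $X$ has conditional mean $t$, and $|\Delta|\le\beta:=1+|v|$.

Suppose $t\le0$. Then $X$ is a supermartingale bounded below, so it converges almost surely, and the level is almost surely bounded. A bounded nonterminating run visits some configuration infinitely often without terminating. This has probability zero, since level 0 is reachable from that configuration. That contradicts the choice of $C$. So $0<t\le1$.

Put $\kappa=t/\beta^2$, so that $|\kappa\Delta|\le1$. Since $\exp(-y)\le1-y+y^2$ for $|y|\le1$, the conditional mean of $\exp(-\kappa\Delta)$ is at most $1-\kappa t+\kappa^2\beta^2=1$. Therefore
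$$\mathbb E\exp\big(-\kappa(X_i-X_0)\big)\le1\qquad\text{for all }i.$$
Start at $q(1)$, where $v_q=\max v$. On the event $T\le i$ we have $X_i-X_0\le-1$, so $\Pr(T\le i)\le\exp(-\kappa)$. Letting $i\to\infty$ gives $[q{\uparrow}]\ge1-\exp(-\kappa)\ge\kappa/2$. ∎
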